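\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\e}{\mathbf{e}}
\allowdisplaybreaks

\begin{document}

\title{A Hurwitz-type formula for Eisenstein series with hyperbolic weights, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
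\maketitle

\begin{abstract}
Komori, Matsumoto and Tsumura evaluated Eisenstein series weighted by a power of $1/\sinh(m\pi)$ in terms of $\pi$ and the lemniscate constant $\varpi$. We replace this weight by any rational function of $e^{2\pi m}$ with algebraic coefficients, and determine exactly when the rational twists of the series still have such an evaluation. If a certain explicit rational function has poles only at roots of unity, then every twist lies in $\Qb[\pi^{\pm1},\varpi]$. Otherwise only finitely many twists lie in any given finitely generated extension of $\Qb$. The corresponding statement holds at every CM point. For the original weight we find the exact range of convergence and all the zeros, and show that the known degree bounds are always attained.
\end{abstract}

\section{Introduction}\label{sec-1}

We write $\N$ for the set of positive integers, $\Qb\subset\C$ for the field of algebraic numbers, and $\e(\xi)=e^{2\pi i\xi}$. The integer and fractional parts of $x$ are $[x]$ and $\{x\}$. A sum over $n\in\Z$ is the limit of its symmetric partial sums, and in a double series the sum over $n$ is taken first.

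Our starting point is the formula of Hurwitz \cite{Hur},
\begin{equation}\label{hurwitz}
\sum_{(m,n)\neq(0,0)}\frac{1}{(m+ni)^l}=\frac{(2\varpi)^l}{l!}H_l\quad(l\geq3),
\qquad \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}}.
\end{equation}
The Hurwitz number $H_l$ is rational; it is positive if $4\mid l$ and zero otherwise. Katayama \cite{Kat} studied twisted versions of \eqref{hurwitz}, and Tsumura \cite{Ts1} found that a closed formula survives when the factor $(-1)^n/\sinh(m\pi)$ is inserted. Komori, Matsumoto and Tsumura \cite{KMT} then considered, for $k,r\in\N$,
\begin{equation}\label{Phi}
\Phi_{k,r}(z)=\pi^r\sum_{m\neq0}\sum_{n\in\Z}
\frac{(-1)^{rn}}{\sinh(m\pi)^r}\,\frac{e^{2\pi(m+ni)r(z-1/2)}}{(m+ni)^k}.
\end{equation}
Their Theorem 1.1 expresses $\Phi_{k,r}(z)$, piecewise in $z$, as an element of $\Q[\pi,\varpi^4,z]$ whose degrees are at most $k+r$, $[(k+r)/4]$ and $k-1$, with equality when $r=1$. It assumes $0\le z\le1$, excluding $z=0,1$ if $k=2$ and $rz\in\Z$ if $k=1$. Their Theorem 3.1 allows any lattice and any twist $\e(mx+ny)$.

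Several other weights have been treated. Tsumura \cite{Ts2,Ts3} obtained hyperbolic-cosine and level $N$ versions, and Xu \cite{Xu} obtained level $2$ versions, some with a power of $m$ in the numerator; see also the survey \cite{KMT2}. Wang \cite{Wang} evaluated single series of hyperbolic functions at CM points by means of quasimodular forms. These works give weights for which a closed formula exists. As far as we know, no necessary condition has been obtained.

The purpose of this paper is to give a condition which is both necessary and sufficient. Section \ref{sec-2} contains preliminaries. In Section \ref{sec-3} we state the general evaluation formula and its converse, and we prove them in Sections \ref{sec-4} and \ref{sec-5}. Here we describe the case of the Gaussian lattice.

For $0\neq W\in\Qb(T)$, $k\in\N$ and $x,t\in\R$, put
\begin{equation}\label{G-i}
G_k(W;x,t)=\sum_{m\neq0}\sum_{n\in\Z}W(e^{2\pi m})\,\e(mx)\,\frac{e^{2\pi t(m+ni)}}{(m+ni)^k}.
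\end{equation}
Every term is defined, because $e^{\pi}$ is transcendental. The series \eqref{Phi} is $(2\pi)^rG_k((T-1)^{-r};0,rz)$. Let $M_1$ be the characteristic function of $(0,1)$, modified so that $M_1(0)=M_1(1)=1/2$, and let $M_k=M_{k-1}*M_1$ be the cardinal B-spline. We need the Euler--Frobenius (Laurent) polynomial
\[
A_k(T;t)=\sum_{j\in\Z}M_k(j-t)T^j .
\]

\begin{theorem}\label{T-1}
Let $t$ be real algebraic, and let $S(T)=W(T)A_k(T;t)/(T-1)^k$. The series \eqref{G-i} converges if and only if $S(0)=S(\infty)=0$. Assume this.
\begin{enumerate}
\item[{\rm(i)}] Suppose that every pole of $S$ is a root of unity, and let $w$ be the highest order of a pole. Then for every $x\in\Q$ the number $\pi^{w-k}G_k(W;x,t)$ is a polynomial in $\pi,\varpi$ over $\Qb$, of total degree at most $w$.
\item[{\rm(ii)}] Suppose that some pole of $S$ is not a root of unity. Then $G_k(W;x,t)\in\Qb(\pi,\varpi)$ for only finitely many $x\in\Q/\Z$. The same is true with any finitely generated extension of $\Qb$ in place of $\Qb(\pi,\varpi)$.
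\item[{\rm(iii)}] Suppose that $W$ has a pole in $\C^\times$ of order at least $3$ which is not a root of unity. Then the set of $k'\geq2$ with $G_{k'}(W;0,t)\in\Qb(\pi,\varpi)$ has upper density at most $1/2$.
\end{enumerate}
\end{theorem}

In particular, let $W$ be finite at $0$ and $\infty$. Then
\[
\sum_{m\neq0}\sum_{n\in\Z}\frac{W(e^{2\pi m})^r}{(m+ni)^k}\in\Qb(\pi,\varpi)
\quad\text{for all }k\geq2,\ r\geq1
\]
\emph{if and only if} all the poles of $W$ are roots of unity. This condition says that $W(e^{2\pi m})$ is a Laurent polynomial in $e^{\pi m}$ divided by a power of $\sinh(Nm\pi)$ for some $N\in\N$. Thus hyperbolic sines are the only denominators for which the theorem of \cite{KMT} has an analogue.

Two instances of part (i) are
\begin{align}
\sum_{m\neq0}\sum_{n\in\Z}\frac{\sinh(m\pi)}{\sinh(3m\pi)(m+ni)^2}
&=\frac{5\pi^2}{9}-\frac{\pi}{3}-\frac49\Bigl(1+\frac{2}{\sqrt3}\Bigr)^{1/4}\pi\varpi,\label{ex-1}\\
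\sum_{m\neq0}\sum_{n\in\Z}\frac{1}{(\cosh(2m\pi)+2)(m+ni)^4}
&=\frac{\varpi^4}{45}-\frac{11\pi^4}{135}+\frac{2\pi^3}{9}\label{ex-2}
\end{align}
(see Section \ref{sec-7}). In \eqref{ex-2} the poles of $W$ are not roots of unity, but they are cancelled by zeros of $A_4$. This is why the criterion for a single $k$ concerns $S$ rather than $W$.

In Section \ref{sec-6} we give the sharp form of \cite[Theorem 1.1]{KMT}. Define N\"orlund's polynomials by $s^we^{Xs}/(e^s-1)^w=\sum_{j\geq0}B^{(w)}_j(X)s^j/j!$.

\begin{theorem}\label{T-2}
Let $k,r\in\N$, $w=k+r$ and $z\in\R$. The series \eqref{Phi} converges exactly for $0\le z\le1$ if $k\geq2$, and exactly for $0<z<1$ if $k=1$. In this whole range,
\begin{equation}\label{formula}
\Phi_{k,r}(z)=\sum_{l=4}^{w}\frac{(2\varpi)^lH_l}{l!}(2\pi)^{w-l}b_l-\frac{(2\pi)^{w-1}}{2}b_2-(2\pi)^wb_0,
\end{equation}
where
\[
b_l=\frac{1}{(w-l)!}\sum_{j=1}^{w-1}M_k(j-rz)B^{(w)}_{w-l}(j).
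\]
On each interval $h<rz<h+1$ $(h=0,\dots,r-1)$, the degrees in $\pi$, $\varpi^4$ and $z$ are exactly $k+r$, $[(k+r)/4]$ and $k-1$. We have $\Phi_{k,r}(z)=0$ if and only if $k+r$ is odd and $z=1/2$. Apart from this case, $\Phi_{k,r}(z)$ is transcendental for algebraic $z$.
\end{theorem}

The evaluations are obtained, as in \cite{KMT}, by residue calculus with Kronecker's theta quotient. The main new point is the converse. Each pole of $S$ determines a point on the lemniscatic elliptic curve. By W\"ustholz's analytic subgroup theorem, this point is transcendental unless the pole is a root of unity. The contribution of the pole to a twisted series is a radical in the division field of that point, and Kummer theory prevents these contributions from cancelling.

We do not decide the nature of a single prescribed value in case (ii), and our proof does not bound the finite exceptional set effectively. That set can be non-empty, and the density $1/2$ in (iii) is attained (Example \ref{Ex-3}).

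\section{Preliminaries}\label{sec-2}

\subsection{Kronecker's function}

Let $\Im\tau>0$, $q=\e(\tau)$ and $\Lambda=\Z+\Z\tau$. Let $\wp,\zeta$ be the Weierstrass functions of $\Lambda$, and put $\eta=\zeta(u+1)-\zeta(u)$. The odd theta function
\[
\theta(u)=\sum_{n\in\Z}(-1)^n\e\bigl(\tfrac12(n+\tfrac12)^2\tau+(n+\tfrac12)u\bigr)
\]
has simple zeros on $\Lambda$ and no others. Put
\[
\Theta(u,v)=\frac{\theta'(0)\theta(u+v)}{\theta(u)\theta(v)},\qquad
Z(u)=\frac{\theta'(u)}{\theta(u)}=\zeta(u)-\eta u .
\]
The function $\Theta$ is symmetric, and we have the classical formulas (see \cite{Weil})
\begin{gather}
\Theta(u+1,v)=\Theta(u,v),\qquad \Theta(u+\tau,v)=\e(-v)\Theta(u,v),\label{period}\\
\Theta(u,v)=u^{-1}+Z(v)+O(u)\quad(u\to0,\ v\notin\Lambda),\label{expand}\\
Z'=-\wp-\eta,\qquad Z(u+v)=Z(u)+Z(v)+\frac12\,\frac{\wp'(u)-\wp'(v)}{\wp(u)-\wp(v)}.\label{add}
\end{gather}

When $j(\tau)$ is algebraic, we fix $\Omega\in\C^\times$ such that $\Omega\Lambda$ has algebraic invariants $g_2,g_3$. Then
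\[
\phi(u)=(\Omega^{-2}\wp(u),\Omega^{-3}\wp'(u))
\]
identifies $\C/\Lambda$ with the curve $E:Y^2=4X^3-g_2X-g_3$. Let $\TT\subset\Qb$ be the field generated over $\Q(g_2,g_3)$ by the coordinates of all torsion points of $E$. By the Weil pairing it contains all roots of unity. Put
\[
\mathcal R_j=\sum_{0\le h\le j/2}\TT\,\Omega^{j-2h}\eta^h .
\]
For $\tau=i$ we take $\Omega=\varpi$; then $g_2=4$, $g_3=0$ and $\eta=\pi$.

Statements of the following kind are well known (compare \cite{BK,Weil}). We prove the form we need.

\begin{lemma}\label{L-alg}
Assume that $j(\tau)$ is algebraic.
\begin{enumerate}
\item[{\rm(a)}] Let $x\in\Q$ have denominator $D>1$. There is a rational function $f_x\in\TT(E)$ with $\Theta(Du,x)=\Omega f_x(\phi(u))$. There is also a character $\psi_x$ of $E[D]$, of order $D$, such that $f_x(R+R')=\psi_x(R')f_x(R)$ for $R'\in E[D]$.
\item[{\rm(b)}] For $a,x\in\Q$, the coefficient of $s_1^js_2^l$ in $\Theta(a+s_1,x+s_2)$ lies in $\mathcal R_{j+l+1}$.
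\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in\TT(E)$ and $\phi(u_0)$ is a torsion point, then $f(\phi(u_0+s))$ is a Laurent series in $\Omega s$ with coefficients in $\TT$. This follows from the differential equation of $\wp$.

(a) By \eqref{period}, $\Omega^{-1}\Theta(Du,x)$ is elliptic for $\Lambda$. Its divisor consists of torsion points, so it is a constant multiple of an element of $\TT(E)$. Its leading term at $0$ is $(D\Omega u)^{-1}$, so the constant lies in $\TT$. By \eqref{period} again, we can take $\psi_x(\phi((j+l\tau)/D))=\e(-lx)$.

(b) For $c\in\Q$ put $\delta(c)=1$ if $c\in\Z$, and $\delta(c)=0$ otherwise. Write $\theta(c+s)$ as a constant times $s^{\delta(c)}V_c(s)$, with $V_c(0)=1$. Then $V_c'/V_c=Z(c+s)-\delta(c)/s$. By (a) and \eqref{expand}, $Z(c)\in\TT\Omega$ for $c\notin\Z$. Together with $Z'=-\wp-\eta$, this shows that the coefficient of $s^j$ in $V_c'/V_c$ lies in $\mathcal R_{j+1}$. Hence the coefficient of $s^j$ in $V_c^{\pm1}$ lies in $\mathcal R_j$. Now
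\[
\Theta(a+s_1,x+s_2)=C\,\frac{(s_1+s_2)^{\delta(a+x)}}{s_1^{\delta(a)}s_2^{\delta(x)}}\,
\frac{V_{a+x}(s_1+s_2)}{V_a(s_1)V_x(s_2)}.
\]
If $a$ or $x$ is an integer, then $C=1$. Otherwise $C$ is the leading coefficient of $\Theta(\cdot,x)$ at $a$, which lies in $\TT\Omega^{1+\delta(a+x)}$ by (a). The assertion follows.
\end{proof}

\subsection{Lerch sums and B-splines}

For $k\geq2$, the function $M_k$ is continuous, positive on $(0,k)$ and zero elsewhere. Between consecutive integers, every $M_k$ is a polynomial over $\Q$ of degree at most $k-1$. We also have $\sum_jM_k(j-t)=1$, and
\begin{equation}\label{spline-der}
M_k'(s)=M_{k-1}(s)-M_{k-1}(s-1)\qquad(k\geq2,\ s\notin\Z).
\end{equation}
The next identity comes from Schoenberg's theory of exponential splines \cite{Sch}.

\begin{lemma}\label{L-lerch}
For $k\in\N$, $t\in\R$ and $\xi\in\C\setminus\Z$,
\[
L_k(\xi;t):=\sum_{n\in\Z}\frac{\e(t(\xi+n))}{(\xi+n)^k}=(2\pi i)^k\frac{A_k(\e(\xi);t)}{(\e(\xi)-1)^k}.
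\]
\end{lemma}

\begin{proof}
The function $g(s)=M_k(s-t)\e(s\xi)$ has compact support and bounded variation, and takes the mean value at each jump. Moreover
\[
\int_\R g(s)\e(ns)\,ds=\e(t(\xi+n))\Bigl(\frac{\e(\xi)-1}{2\pi i(\xi+n)}\Bigr)^k .
\]
Now apply the Poisson summation formula.
\end{proof}

\subsection{Results on transcendence and division points}

We quote five results.
\begin{enumerate}
\item[(Q1)] (Gelfond--Schneider.) The quotient of two non-zero logarithms of algebraic numbers is rational or transcendental.
\item[(Q2)] (Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP}.) If $j(\tau)$ is algebraic, then $q$ is transcendental.
\item[(Q3)] If $\tau$ is imaginary quadratic, then $\eta\in\Qb\Omega^2+\Qb\pi$ (\cite[Lemma 3.1]{Mas} with Legendre's relation), and $\pi,\Omega$ are algebraically independent (Chudnovsky \cite{Chu}).
\item[(Q4)] (W\"ustholz \cite{Wus}; see \cite[Chapter 6]{HW}.) Let $J$ be a connected commutative algebraic group over $\Qb$, and let $\mathcal V\subset\Lie J(\C)$ be a subspace defined over $\Qb$. If $\mathbf u\in\mathcal V$ and $\exp\mathbf u\in J(\Qb)$, then there is a connected algebraic subgroup $J'$ with $\mathbf u\in\Lie J'(\C)\subset\mathcal V$.
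\item[(Q5)] (Bertrand \cite[Theorem 1]{Ber}, after Bashmakov and Ribet.) Let $P\in E(\Qb)$ have infinite order. There is $c_0>0$ such that $[\TT(R):\TT(P)]\geq D^2/c_0$ whenever $D\in\N$ and $DR=P$.
\end{enumerate}
We use (Q5) only for curves without complex multiplication.

\section{A generalization of the Komori--Matsumoto--Tsumura formula and its converse}\label{sec-3}

Let $k,N\in\N$ and $x,y,t\in\R$. Let $W(m,T)=\sum_pm^pW_p(T)$ be a non-zero polynomial in $m$ with coefficients $W_p\in\C(T)$. Denote by $\mathcal P$ the finite set consisting of the $N$th roots of unity and the poles of the $W_p$ in $\C^\times$. Define
\begin{equation}\label{G-def}
\mathcal G_k(W;x,y,t)=\sum_{\substack{m\in\Z\\ q^m\notin\mathcal P}}\ \sum_{n\in\Z}
W(m,q^m)\,\frac{\e\bigl(mx+ny+t(mN\tau+n)\bigr)}{(mN\tau+n)^k},
\end{equation}
and
\[
S(m,T)=\sum_pm^pS_p(T)=W(m,T)\,\frac{A_k(T^N;t+y)}{(T^N-1)^k}.
\]
By a \emph{pole of $S$} we mean a pole in $\C^\times$ of some $S_p$. For each $\alpha\in\mathcal P$ choose $a_\alpha$ with $\e(a_\alpha)=\alpha$, and put
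\begin{equation}\label{g-def}
g_\alpha(v)=\sum_p\Bigl(\frac1{2\pi i}\frac{\partial}{\partial v}\Bigr)^p
\Res_{\xi=a_\alpha}S_p(\e(\xi))\,\Theta(-\xi,v).
\end{equation}
This is a meromorphic function of period $1$, holomorphic outside $\Lambda$.

\begin{theorem}\label{Main-1}
The series \eqref{G-def} converges if and only if, for every $p$,
\begin{equation}\label{conv}
|T|^{-Ny}S_p(T)\to0\qquad\text{as }T\to0\text{ and as }T\to\infty .
\end{equation}
In that case $\sum_\alpha g_\alpha(v)$ is holomorphic at $v_0=x-Ny\tau$, and
\begin{equation}\label{main-formula}
\mathcal G_k(W;x,y,t)=(2\pi i)^k\lim_{v\to v_0}\sum_{\alpha\in\mathcal P}g_\alpha(v).
\end{equation}
In particular, if $x=y=0$ and $W$ does not involve $m$, then
\begin{equation}\label{untwisted}
\mathcal G_k(W;0,0,t)=-(2\pi i)^k\sum_{\alpha\in\mathcal P}\Res_{\xi=a_\alpha}S(\e(\xi))Z(\xi).
\end{equation}
\end{theorem}

Next we take algebraic data. Put $\BB=\Qb$ if $\tau$ is imaginary quadratic, and $\BB=\TT$ otherwise.

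\begin{theorem}\label{Main-2}
Assume that $j(\tau)$, $t$ and the coefficients of $W$ are algebraic, that $Ny\in\Z$, and that \eqref{conv} holds.
\begin{enumerate}
\item[{\rm(i)}] Suppose that every pole of $S$ is a root of unity. For $S_p\neq0$ let $\rho_p$ be the highest order of a pole of $S_p$ in $\C^\times$, and put $w=\max(p+\rho_p)$. Let $K_S$ be a number field over which all $S_p$ are defined. Then
\[
\mathcal G_k(W;x,y,t)\in\sum_{j=0}^w\pi^{k-j}K_S\mathcal R_j\qquad\text{for all }x\in\Q .
\]
\item[{\rm(ii)}] Suppose that some pole of $S$ is not a root of unity. Let $F\subset\C$ be any finitely generated extension of $\BB$. Then there is $c>0$ such that
\[
\bigl[F(\mathcal G_k(W;x,y,t)):F\bigr]\geq cD
\]
for every $x\in\Q$, where $D$ is the denominator of $x$. The degree is allowed to be infinite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Main-3}
Let $\tau$ be imaginary quadratic, $N=1$, $t$ real algebraic and $W\in\Qb(T)$. Assume that $\mathcal G_k(W;0,0,t)$ converges for all $k\geq2$, and that $W$ has a pole in $\C^\times$ of order at least $3$ which is not a root of unity. Then the set of $k\geq2$ with $\mathcal G_k(W;0,0,t)\in\Qb(\pi,\Omega)$ has upper density at most $1/2$.
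\end{theorem}

\begin{remark}
Take $N=1$ and $\tau=-\omega_1/\omega_2$. The series $\mathcal G_k^{\langle r\rangle}(x,y,z;\omega_1,\omega_2)$ of \cite[Theorem 3.1]{KMT} is then
\[
2^r\omega_2^{-k}\mathcal G_k((T-1)^{-r};-x,y,rz).
\]
Even for this weight, Theorem \ref{Main-1} covers more parameters. For instance, if $k\geq2$ and $y\notin\Z$, then \eqref{conv} means $-\{y\}\le rz\le r+1-\{y\}$.
\end{remark}

\begin{remark}
The series is unchanged when $(N,\tau,W(m,T))$ is replaced by $(NN',\tau/N',W(m,T^{N'}))$. So Theorem \ref{Main-2} applies to every rational $y$. With $\tau=i/N$, its first part covers all convergent series whose weight is a polynomial in $m$ times a product of integral powers of $\sinh(cm\pi)$ and $\cosh(cm\pi)$, for various $c\in\Q^\times$.
\end{remark}

\section{Proof of the evaluation formulas}\label{sec-4}

\begin{proof}[Proof of Theorem \ref{Main-1}]
Apply Lemma \ref{L-lerch} with $\xi=mN\tau$ and with $t+y$ in place of $t$. This gives
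\begin{equation}\label{single}
\mathcal G_k(W;x,y,t)=(2\pi i)^k\sum_{q^m\notin\mathcal P}\e(mv_0)S(m,q^m).
\end{equation}
Let $h$ be the least order of an $S_p$ at $T=0$. As $m\to+\infty$, the absolute value of the summand is $|q|^{(h-Ny)m}|Q(m)+o(1)|$, where $Q$ is a non-zero polynomial. It tends to zero only if $h>Ny$, and then it does so exponentially. The case $m\to-\infty$ is the same, with $T=\infty$ in place of $T=0$. This proves the criterion \eqref{conv}.

Assume \eqref{conv}. Then each series $\sum_m\e(mv)S_p(q^m)$ converges uniformly for $v$ near $v_0$. Fix such a $v\notin\Lambda$. The function $S_p(\e(\xi))\Theta(-\xi,v)$ has period $1$ in $\xi$. We integrate it over the boundary of
\[
\{\xi\in\C/\Z:\ |\Im\xi|\le(M+\tfrac12)\Im\tau\},\qquad M\in\N .
\]
By \eqref{period}, $\Theta(-\xi-m\tau,v)=\e(mv)\Theta(-\xi,v)$. Hence \eqref{conv} shows that the integral tends to $0$ as $M\to\infty$. All poles lie among the $a_\alpha$ and the points $m\tau$. If $q^m\notin\mathcal P$, the residue at $m\tau$ is $-\e(mv)S_p(q^m)$. Therefore
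\[
\sum_{q^m\notin\mathcal P}\e(mv)S_p(q^m)=\sum_{\alpha\in\mathcal P}\Res_{\xi=a_\alpha}S_p(\e(\xi))\Theta(-\xi,v).
\]
The left-hand side is holomorphic at $v_0$. Applying $((2\pi i)^{-1}\partial_v)^p$ and summing over $p$, we obtain \eqref{main-formula}. Finally, the constant term of $\Theta(-\xi,v)$ at $v=0$ is $-Z(\xi)$ by \eqref{expand}. This gives \eqref{untwisted}.
\end{proof}

In the proof of Theorem \ref{Main-2} we replace $S$ by $T^{-Ny}S$ and $v_0$ by $x$. This changes neither \eqref{single} nor the poles of $S$ and their orders. We define $g_\alpha$ by \eqref{g-def} with the new $S$, so that \eqref{main-formula} holds with $v_0=x$. All $S_p$ have algebraic coefficients. We also note a consequence of (Q2):
\begin{equation}\label{nontorsion}
\text{if $\e(u)$ is algebraic and not a root of unity, then $\phi(u)$ has infinite order.}
\end{equation}
Indeed, if $u\in\Q+\Q\tau$ and $u\notin\Q$, then $\e(u)$ is transcendental.

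\begin{proof}[Proof of Theorem \ref{Main-2}\,{\rm(i)}]
The limit in \eqref{main-formula} is the sum of the constant terms of the $g_\alpha$ at $v=x$. If $\alpha$ is not a root of unity, then it is not a pole of $S$, and $a_\alpha\notin\Lambda$ by \eqref{nontorsion}. Hence $g_\alpha=0$.

If $\alpha$ is a root of unity, then $a_\alpha\in\Q$, and
\[
S_p(\e(a_\alpha+s_1))=\sum_{l\le\rho_p}c_{p,l}(2\pi is_1)^{-l},\qquad c_{p,l}\in K_S\TT .
\]
The pair $(p,l)$ contributes $p!\,c_{p,l}(2\pi i)^{-p-l}$ times the coefficient of $s_1^{l-1}s_2^p$ in $\Theta(-a_\alpha-s_1,x+s_2)$. This coefficient is zero for $l<0$, and lies in $\mathcal R_{p+l}$ by Lemma \ref{L-alg}(b). Since $p+l\le w$, the assertion follows.
\end{proof}

The last paragraph does not depend on the other poles of $S$. So in all cases,
\begin{equation}\label{cyclo}
\text{the constant term of $g_\alpha$ at $x\in\Q$ lies in $K_S\TT(\pi,\Omega,\eta)$}
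\end{equation}
whenever $\alpha$ is a root of unity.

\section{Proof of the converse}\label{sec-5}

We need three lemmas. The first belongs to the theory of periods of the third kind, developed by Waldschmidt, Laurent and W\"ustholz (see \cite{Wal,HW}), and we claim no novelty for it. The reason it holds is that, for algebraic $\tau$, Legendre's relation makes $2\pi iu$ a linear combination of such periods with algebraic coefficients.

\begin{lemma}\label{L-trans}
Let $\tau$ be imaginary quadratic. If $\e(u)\in\Qb$ and $\phi(u)\in E(\Qb)$, then $\e(u)$ is a root of unity.
\end{lemma}

\begin{proof}
By \eqref{nontorsion} it suffices to show that $P=\phi(u)$ is a torsion point. We may assume $u\notin\Lambda$.

Let $J$ be the extension of $E$ by $\Gm$ parametrized by $P$. We recall Serre's description of it (see \cite[\S3.2 and Appendix II]{Wal}). The group $J$ is defined over $\Qb$. There are coordinates $(z,s)$ on $\Lie J$, defined over $\Qb$, in which $\Lie\Gm=\{z=0\}$ has its usual coordinate $s$, and the kernel of the exponential map is generated by $(0,2\pi i)$ and the vectors
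\[
(\Omega\omega,\ \omega\zeta(u)-\eta_\omega u)\qquad(\omega\in\Lambda).
\]
Here $\eta_\omega=\zeta(u+\omega)-\zeta(u)$. Legendre's relation says $\eta_\tau=\tau\eta-2\pi i$. Thus
\[
\mathbf p_1=(\Omega,\ Z(u)),\qquad \mathbf p_2=(\Omega\tau,\ \tau Z(u)+2\pi iu)
\]
are periods of $J$.

Consider $J\times J\times\Gm$, with coordinates $(z_1,s_1,z_2,s_2,s_3)$ on its Lie algebra. The vector $\mathbf u=(\mathbf p_1,\mathbf p_2,2\pi iu)$ has an algebraic exponential. It lies in the hyperplane
\[
s_2-\tau s_1-s_3=0,
\]
which is defined over $\Qb$. By (Q4), there is a connected algebraic subgroup $J'$ whose Lie algebra contains $\mathbf u$ and lies in this hyperplane.

The group $J'$ is semi-abelian, and its maximal torus lies in $\Gm^3$. A cocharacter $(n_1,n_2,n_3)\in\Z^3$ of that torus satisfies $n_2-\tau n_1-n_3=0$, so $n_1=0$. Hence the first projection $J'\to J$ kills the maximal torus, and its image is an abelian variety. The image is non-zero, since its Lie algebra contains $\mathbf p_1$. It meets $\Gm$ in a finite group, so it maps isogenously onto $E$. Therefore the extension $J$ splits after an isogeny, which means that $P$ is a torsion point.
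\end{proof}

Let $F\supset\TT$ be a subfield of $\C$, let $P\in E(F)$, and let $DR=P$. The Kummer map
\[
\kappa_{P,D}:\Gal(\overline F/F)\to E[D],\qquad \gamma\mapsto\gamma R-R,
\]
is a homomorphism which does not depend on the choice of $R$. It is additive in $P$, and it is zero when $P$ is a torsion point.

\begin{lemma}\label{L-kummer}
Assume that $j(\tau)$ is algebraic, and that $\e(u)$ is algebraic but not a root of unity. Let $F\subset\C$ be finitely generated over $\BB$, with $P=\phi(u)\in E(F)$. Then the index of the image of $\kappa_{P,D}$ in $E[D]$ is bounded independently of $D$.
\end{lemma}

\begin{proof}
The extension $\BB(R)/\BB(P)$ is Galois. We first show that its degree is at least $D^2/c_0$ for some constant $c_0$. If $P\notin E(\Qb)$, then $R$ is a generic point of $E$ over $\BB$. The extension is then the extension of function fields induced by multiplication by $D$, which has degree $D^2$. If $P\in E(\Qb)$, then $\tau$ is not imaginary quadratic, by Lemma \ref{L-trans}. So $\BB=\TT$, and we apply \eqref{nontorsion} and (Q5).

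Since $F$ is finitely generated over $\BB(P)$, the algebraic closure of $\BB(P)$ in $F$ has finite degree $c_1$ over $\BB(P)$. Therefore the image of $\kappa_{P,D}$ has order
\[
[F(R):F]=[\BB(R):\BB(R)\cap F]\geq D^2/(c_0c_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L-density}
Let $h$ be meromorphic on $\C$ and holomorphic at $0$. Suppose that $h$ has a pole, and that $\e(s)$ is algebraic for every pole $s$ of $h$. Then $\{j:\ h^{(j)}(0)=0\}$ has upper density at most $1/2$.
\end{lemma}

\begin{proof}
One of the two functions $h(s)\pm h(-s)$ has a pole. Write it as $g(s^2)$ or $sg(s^2)$, with $g$ meromorphic. It suffices to show that the Taylor coefficients $\gamma_j$ of $g$ vanish only on a set of density zero.

By (Q1), the quotient of two distinct poles of $g$ is never a root of unity. Among the poles of $g$ of least modulus $\rho$, let $\rho/\beta_1,\dots,\rho/\beta_\ell$ be those of the highest order $d+1$. Then
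\[
\gamma_j=\rho^{-j}j^d\bigl(c_1\beta_1^j+\dots+c_\ell\beta_\ell^j+o(1)\bigr),\qquad c_1\cdots c_\ell\neq0 .
\]
The sequence $(\beta_1^j,\dots,\beta_\ell^j)$ is equidistributed in its closure $\mathcal C$, which is a compact Lie group. The function $\sum c_\nu z_\nu$ is real-analytic on $\mathcal C$. If it vanished on a whole component, then $\sum c_\nu\beta_\nu^j$ would vanish on an arithmetic progression. A Vandermonde determinant excludes this, because no $\beta_\nu/\beta_{\nu'}$ with $\nu\neq\nu'$ is a root of unity. Hence the zero set of $\sum c_\nu z_\nu$ has Haar measure zero.

For each $\varepsilon>0$, the upper density of $\{j:\gamma_j=0\}$ is at most the measure of the closed set $\{|\sum c_\nu z_\nu|\le\varepsilon\}$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-2}\,{\rm(ii)}]
Let $\mathcal P'$ be the set of $\alpha\in\mathcal P$ which are not roots of unity. Enlarging $F$ cannot increase the degree in question. So we may assume that $F$ contains $K_S$, $\pi$, $\Omega$, $\eta$ and the numbers
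\[
\alpha,\quad \wp(a_\alpha),\quad \wp'(a_\alpha),\quad Z(a_\alpha)\qquad(\alpha\in\mathcal P').
\]
Divide $\mathcal P$ into classes, two elements being in the same class when their quotient is a root of unity. For a class $C$ put $g_C=\sum_{\alpha\in C}g_\alpha$. By assumption, some class $C_0\subset\mathcal P'$ contains a pole of $S$.

For $\alpha\in\mathcal P'$ we have $a_\alpha\notin\Lambda$, so \eqref{g-def} is a finite sum
\begin{equation}\label{g-expl}
g_\alpha(v)=\sum_{p,l\geq0}c_{\alpha,p,l}\,(\partial_u^l\partial_v^p\Theta)(-a_\alpha,v),\qquad c_{\alpha,p,l}\in F .
\end{equation}
Up to non-zero factors, the $c_{\alpha,p,l}$ are the coefficients of the principal parts of the $S_p(\e(\xi))$ at $a_\alpha$. In particular they are not all zero when $\alpha$ is a pole of $S$.

\emph{Step 1: $g_{C_0}$ is not identically zero.} We have $\Theta(u,v+j\tau)=\e(-ju)\Theta(u,v)$ for $j\in\Z$. Hence, for fixed $v\notin\Lambda$, the value $g_\alpha(v+j\tau)$ is $\alpha^j$ times a polynomial in $j$. Suppose $g_{C_0}=0$. Since the $\alpha$ are distinct, the polynomial belonging to each $\alpha\in C_0$ vanishes. Take a pole $\alpha\in C_0$ of $S$, and the largest $l$ for which some $c_{\alpha,p,l}\neq0$. The coefficient of $j^l$ gives
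\[
\sum_pc_{\alpha,p,l}\,\partial_v^p\Theta(-a_\alpha,v)=0\qquad(v\notin\Lambda).
\]
This is impossible, because $\partial_v^p\Theta(-a_\alpha,v)$ has a pole of exact order $p+1$ at $v=0$. Thus $g_{C_0}\neq0$, and so it has only finitely many zeros on $\R/\Z$.

\emph{Step 2: each $g_C(x)$ is a Galois eigenvector.} Let $x\in\Q$ have denominator $D>1$. For the class $C$ of roots of unity, $g_C(x)\in F$ by \eqref{cyclo}, and we put $\chi_C=1$.

Let $\alpha\in\mathcal P'$. The two logarithmic derivatives of $\Theta(u,v)$ are $Z(u+v)-Z(u)$ and $Z(u+v)-Z(v)$. We have $Z(x)\in\TT\Omega$, and $\phi(a_\alpha)$ has infinite order. So by \eqref{add}, these two functions and all their derivatives take values in $F$ at $(-a_\alpha,x)$. By \eqref{g-expl} and Lemma \ref{L-alg}(a), it follows that
\[
g_\alpha(x)\in F\cdot\Theta(-a_\alpha,x)=F\cdot f_x(\phi(-a_\alpha/D)).
\]
Thus $g_\alpha(x)\in\overline F$, and $\Gal(\overline F/F)$ acts on it through the character
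\[
\chi_\alpha=\psi_x\circ\kappa_{\phi(-a_\alpha),D}.
\]
The Kummer map is additive and vanishes on torsion points. Hence $\chi_\alpha$ depends only on the class $C$ of $\alpha$, and we call it $\chi_C$. We have shown that $\gamma g_C(x)=\chi_C(\gamma)g_C(x)$ for every class $C$.

\emph{Step 3: the degree.} Let $\alpha\in C$ and $\beta\in C'$, with $C\neq C'$. Then $\chi_C/\chi_{C'}=\psi_x\circ\kappa_{\phi(u),D}$, where $\e(u)=\beta/\alpha$ is algebraic and not a root of unity. The character $\psi_x$ has order $D$. So by Lemma \ref{L-kummer}, there is $c>0$, independent of $x$, such that every $\chi_C/\chi_{C'}$ has order at least $cD$. In particular $\chi_{C_0}$ has order at least $cD$.

Now let $D$ be so large that $cD>1$ and $g_{C_0}(x)\neq0$. The $\chi_C$ are then distinct, so the non-zero $g_C(x)$ are linearly independent over $F$. If $\gamma$ fixes
\[
\mathcal G_k(W;x,y,t)=(2\pi i)^k\sum_Cg_C(x),
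\]
then $\sum_C(\chi_C(\gamma)-1)g_C(x)=0$, and hence $\chi_{C_0}(\gamma)=1$. The stabilizer of $\mathcal G_k(W;x,y,t)$ therefore has index at least $cD$. The finitely many remaining values of $D$ are covered by decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-3}]
Put $\KK=\Qb(\pi,\Omega)$, which contains $\eta$ by (Q3), and write $L_k(\xi)=L_k(\xi;t)$. Suppose that the set $I$ of $k\geq2$ with $\mathcal G_k(W;0,0,t)\in\KK$ has upper density greater than $1/2$.

Let $\alpha$ run over the poles of $W$ in $\C^\times$ which are not roots of unity, and let $\rho_\alpha$ be their orders. Write
\begin{equation}\label{princ}
W(\e(\xi))Z(\xi)=\sum_{l=0}^{\rho_\alpha-1}\frac{l!\,d_{\alpha,l}}{(\xi-a_\alpha)^{l+1}}+O(1)\qquad(\xi\to a_\alpha).
\end{equation}
By \eqref{untwisted}, \eqref{cyclo} and Lemma \ref{L-lerch},
\begin{equation}\label{system}
\sum_{\alpha,l}d_{\alpha,l}L_k^{(l)}(a_\alpha)\in\KK\qquad(k\in I).
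\end{equation}
The same lemma shows that $L_k^{(l)}(a_\alpha)\in\Qb[\pi]$.

We claim that the vectors $(L_k^{(l)}(a_\alpha))_{\alpha,l}$, $k\in I$, span the whole space of dimension $\sum\rho_\alpha$. Otherwise there are numbers $\beta_{\alpha,l}$, not all zero, with $\sum\beta_{\alpha,l}L_k^{(l)}(a_\alpha)=0$ for all $k\in I$. Consider
\[
h(s)=\e(ts)\sum_{\alpha,l}\beta_{\alpha,l}L_1^{(l)}(a_\alpha-s).
\]
Since $\e(ts)L_1(\xi-s)=\sum_{k\geq1}L_k(\xi)s^{k-1}$, we have $h^{(k-1)}(0)=0$ for $k\in I$. On the other hand, the poles of $h$ lie in the sets $a_\alpha+\Z$. These sets are disjoint and do not contain $0$, and $L_1^{(l)}$ has a pole of exact order $l+1$ at $0$. So $h$ has a pole. This contradicts Lemma \ref{L-density} and proves the claim.

Applying Cramer's rule to \eqref{system}, we find that all $d_{\alpha,l}$ lie in $\KK$. So do the Laurent coefficients of $W(\e(\xi))$ at $a_\alpha$. Hence \eqref{princ} shows that the first $\rho_\alpha$ Taylor coefficients of $Z$ at $a_\alpha$ lie in $\KK$. Choose $\alpha$ with $\rho_\alpha\geq3$. Then $Z'=-\wp-\eta$ gives $\phi(a_\alpha)\in E(\KK)$.

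By (Q3), $\KK$ is a purely transcendental extension of $\Qb$. Every rational map from a projective space to $E$ is constant, so $E(\KK)=E(\Qb)$. Lemma \ref{L-trans} now implies that $\alpha$ is a root of unity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Take $\tau=i$ and $N=1$. Replacing $m$ by $-m$, we obtain
\begin{equation}\label{compare}
G_k(W;x,t)=i^{-k}\mathcal G_k(W;-x,0,t).
\end{equation}
The convergence criterion is therefore \eqref{conv}. Since $\Omega=\varpi$ and $\eta=\pi$, parts (i) and (ii) follow from Theorem \ref{Main-2}.

For $k\geq2$, the function $A_k(T;t)/(T-1)^k$ has order $[t]+1$ at $0$ and order $[-t]+1$ at $\infty$. For $k=1$ its orders are no larger. So convergence for one $k$ implies convergence for all $k'\geq2$, and (iii) follows from Theorem \ref{Main-3}.
\end{proof}

\section{The hyperbolic-sine case}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{T-2}]
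Put $t=rz$ and $W=(T-1)^{-r}$, so that $S=A_k(T;t)/(T-1)^w$.

\emph{Convergence and the formula.} By \eqref{conv}, the series converges exactly when $0<j<w$ for every $j$ with $M_k(j-t)\neq0$. These $j$ are the integers in $(t,t+k)$ if $k\geq2$, and the integers in $[t,t+1]$ if $k=1$. This gives the stated ranges. By \eqref{compare} and \eqref{untwisted},
\[
\Phi_{k,r}(z)=-(2\pi)^w\sum_jM_k(j-t)\Res_{\xi=0}\frac{\e(j\xi)Z(\xi)}{(\e(\xi)-1)^w}.
\]
By \eqref{hurwitz}, for $\tau=i$ we have
\[
Z(\xi)=\frac1\xi-\pi\xi-\sum_{l\geq4}\frac{(2\varpi)^lH_l}{l!}\xi^{l-1}.
\]
The coefficient of $\xi^{-l}$ in $\e(j\xi)/(\e(\xi)-1)^w$ is $(2\pi i)^{-l}B^{(w)}_{w-l}(j)/(w-l)!$. These facts give \eqref{formula}.

\emph{The degrees.} The upper bounds can be read off from \eqref{formula}. Fix $r$ and an interval $h<t<h+1$, and write $b_{l,k}(t)$ for $b_l$. From \eqref{spline-der} and the relation $B_j^{(w)}(X+1)-B_j^{(w)}(X)=jB_{j-1}^{(w-1)}(X)$ we get
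\begin{equation}\label{b-der}
b_{l,k}'(t)=b_{l,k-1}(t)\qquad(k\geq2),
\end{equation}
where $b_{l,k}=0$ for $l>k+r$ (compare \cite[Theorem 5.2]{KMT}).

Integrating along the lines $\Im s=\pm\pi$, we find
\[
b_{0,1}=\Res_{s=0}\frac{e^{(h+1)s}}{s(e^s-1)^{r+1}}
=(-1)^{h+r}\int_{-\infty}^{\infty}\frac{e^{(h+1)s}}{(e^s+1)^{r+1}}\,\frac{ds}{s^2+\pi^2}\neq0 .
\]
So by \eqref{b-der}, the monomial $\pi^wz^{k-1}$ occurs in \eqref{formula}. This settles the degrees in $\pi$ and $z$.

Now let $l=4[w/4]\geq4$. Since $H_l>0$, we must show that $b_{l,k}$ is not the zero polynomial. If $l\geq r+1$, its $(w-l)$th derivative is $b_{l,l-r}=1$. If $l\le r$, put
\[
v=r+1,\qquad d=v-l\in\{1,2,3\},\qquad c=h+1-v/2 .
\]
The $(k-1)$th derivative of $b_{l,k}$ is $B_d^{(v)}(h+1)/d!$, and
\[
B_1^{(v)}(h+1)=c,\quad B_2^{(v)}(h+1)=c^2-\frac{v}{12},\quad B_3^{(v)}(h+1)=c\Bigl(c^2-\frac v4\Bigr).
\]
Note that $v\equiv d\pmod4$. If $d=1$, then $2c$ is odd. If $d=2$, then $c\in\Z$, so $12c^2\not\equiv v\pmod4$. If $d=3$, then $2c$ is odd, so $4c^2\not\equiv v\pmod4$. In each case $B_d^{(v)}(h+1)\neq0$.

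\emph{Zeros and transcendence.} Pairing $m$ with $-m$ in \eqref{single}, we get $\Phi_{k,r}(z)=(2\pi)^w\sum_jM_k(j-t)U_j$, where
\[
U_j=\sum_{m\geq1}\frac{e^{(2j-w)m\pi}+(-1)^we^{-(2j-w)m\pi}}{(2\sinh(m\pi))^w}.
\]
If $w$ is even, all $U_j$ are positive, so $\Phi_{k,r}(z)>0$.

Let $w$ be odd. The substitution $(m,n)\mapsto(-m,-n)$ gives $\Phi_{k,r}(1-z)=-\Phi_{k,r}(z)$, so $z=1/2$ is a zero. If $k\geq2$, then $\Phi_{k,r}$ is continuous, and \eqref{b-der} gives $\Phi_{k,r}'=2\pi r\Phi_{k-1,r}>0$ for $t\notin\Z$. So there is no other zero. If $k=1$, the value is $(2\pi)^wU_{h+1}$ for $h<t<h+1$, and $(2\pi)^w(U_h+U_{h+1})/2$ for $t=h$. Since $U_j$ has the sign of the odd integer $2j-w$, the only zero is again $t=r/2$.

Finally, for algebraic $z$, \eqref{formula} is a polynomial in $\pi,\varpi$ over $\Qb$ without constant term. By (Q3) it is zero or transcendental.
\end{proof}

\section{Explicit examples}\label{sec-7}

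In this section $\tau=i$ and $t=0$. We use
\[
A_2(T;0)=T,\qquad A_4(T;0)=\frac{T(T^2+4T+1)}{6}.
\]

\begin{example}
Let $W=T/(T^2+T+1)$, so that $W(e^{2\pi m})=\sinh(m\pi)/\sinh(3m\pi)$. By \eqref{untwisted} and \eqref{compare},
\begin{align*}
G_2(W;0,0)&=\sum_{a=0,\pm1/3}\Res_{\xi=a}\frac{\pi^2Z(\xi)}{\sin^2(\pi\xi)\,(2\cos(2\pi\xi)+1)}\\
&=\frac{5\pi^2}{9}-\frac\pi3-\frac{4\pi}{3\sqrt3}Z(1/3).
\end{align*}
The duplication formulas for $Z$ and $\wp$ give $3Z(1/3)^2=\wp(1/3)$. The Fourier expansion of $Z$ shows that $Z(1/3)>0$. Hence $\wp(1/3)/\varpi^2$ is the positive root $(1+2/\sqrt3)^{1/2}$ of the division polynomial $3X^4-6X^2-1$. This proves \eqref{ex-1}.
\end{example}

\begin{example}
Let $W=2T/(T^2+4T+1)$, so that $W(e^{2\pi m})=1/(\cosh(2m\pi)+2)$. The poles of $W$ are $-2\pm\sqrt3$. For $k=4$ we have $S=T^2/(3(T-1)^4)$, and therefore $G_4(W;0,0)=\Phi_{1,3}(1/2)/3$. Formula \eqref{formula} then gives \eqref{ex-2}.

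For $k=2$ the poles are not cancelled. By Theorem \ref{T-1}(ii), the number
\[
\sum_{m\neq0}\sum_{n\in\Z}\frac{\e(mx)}{(\cosh(2m\pi)+2)(m+ni)^2}
\]
lies outside $\Qb(\pi,\varpi,e^\pi)$ for all but finitely many $x\in\Q/\Z$. In particular it is transcendental for all but finitely many such $x$.
\end{example}

\begin{example}\label{Ex-3}
Keep $W=2T/(T^2+4T+1)$. Since $W(1/T)=W(T)$, the substitution $(m,n)\mapsto(-m,-n)$ shows that $G_k(W^3;0,0)=0$ for every odd $k$. So the bound $1/2$ in Theorem \ref{T-1}(iii) is best possible. Moreover $A_3(T;0)=T(T+1)/2$ does not cancel the poles of $W^3$, so the case $k=3$ shows that exceptional twists do occur in Theorem \ref{T-1}(ii).
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} K. Bannai and S. Kobayashi, Algebraic theta functions and the $p$-adic interpolation of Eisenstein--Kronecker numbers, Duke Math. J. \textbf{153} (2010), 229--295.

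\bibitem{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G. Philibert, Une preuve de la conjecture de Mahler--Manin, Invent. Math. \textbf{124} (1996), 1--9.

\bibitem{Ber} D. Bertrand, Galois representations and transcendental numbers, in \emph{New Advances in Transcendence Theory}, Cambridge Univ. Press, 1988, 37--55.

\bibitem{Chu} G. V. Chudnovsky, \emph{Contributions to the Theory of Transcendental Numbers}, Amer. Math. Soc., 1984.

\bibitem{HW} A. Huber and G. W\"ustholz, \emph{Transcendence and Linear Relations of 1-Periods}, Cambridge Univ. Press, 2022.

\bibitem{Hur} A. Hurwitz, Ueber die Entwickelungscoefficienten der lemniscatischen Functionen, Math. Ann. \textbf{51} (1899), 196--226.

\bibitem{Kat} K. Katayama, On the values of Eisenstein series, Tokyo J. Math. \textbf{1} (1978), 157--188.

\bibitem{KMT} Y. Komori, K. Matsumoto and H. Tsumura, Hyperbolic-sine analogues of Eisenstein series, generalized Hurwitz numbers, and $q$-zeta functions, Forum Math. \textbf{26} (2014); arXiv:1006.3339. Theorem numbers refer to the 2010 preprint.

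\bibitem{KMT2} Y. Komori, K. Matsumoto and H. Tsumura, Infinite series involving hyperbolic functions, arXiv:1409.0198.

\bibitem{Mas} D. Masser, \emph{Elliptic Functions and Transcendence}, Lecture Notes in Math. \textbf{437}, Springer, 1975.

\bibitem{Sch} I. J. Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, 1973.

\bibitem{Ts1} H. Tsumura, On certain analogues of Eisenstein series and their evaluation formulas of Hurwitz type, Bull. London Math. Soc. \textbf{40} (2008), 85--93.

\bibitem{Ts2} H. Tsumura, Analogues of the Hurwitz formulas for level 2 Eisenstein series, Results Math. \textbf{58} (2010), 365--378.

\bibitem{Ts3} H. Tsumura, Analogues of level-$N$ Eisenstein series, Pacific J. Math. \textbf{255} (2012), 489--510.

\bibitem{Wal} M. Waldschmidt, \emph{Nombres transcendants et groupes alg\'ebriques}, with appendices by D. Bertrand and J.-P. Serre, Ast\'erisque \textbf{69--70}, 1979.

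\bibitem{Wang} W. Wang, Evaluation of reciprocal sums of hyperbolic functions using quasimodular forms, arXiv:2312.16929.

\bibitem{Weil} A. Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{Wus} G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, Ann. of Math. \textbf{129} (1989), 501--517.

\bibitem{Xu} C. Xu, Identities about level 2 Eisenstein series, arXiv:1801.10479.

\end{thebibliography}

\end{document}
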